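\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathcal{F}_\epsilon}
\newcommand{\Itan}{I^{\epsilon}_{tan}}
\newcommand{\Ibar}{\bar I^{\epsilon}_{tan}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{A short derivation of the near tangent return map\\ in a class of Hamiltonian impact systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a trajectory that touches a wall tangentially, the return map of an impact system has a square-root singularity. Pnueli and Rom-Kedar found the form of this map near a tangent torus of a near-integrable two degrees-of-freedom Hamiltonian impact system. We give a short proof of their theorem, under the same hypotheses and with the same smoothness. Each trajectory segment is labeled by the point at which it is closest to the wall. By time reversal, its two ends are then values of a single smooth map, whether or not it impacts, and the theorem follows from Taylor's formula and the inverse function theorem. The error in the action comes out linear in the distance from the singularity curve, which improves on the known square-root bound. We also correct the Melnikov formula for the forcing term, and deduce bounds of order $\epsilon^{1/2}$, $\epsilon^{2/3}$ and $\epsilon$ for the widths of the tangency band.
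\end{abstract}

\section{Background}

In a mechanical Hamiltonian impact system a particle moves in a smooth potential and bounces elastically off a wall \cite{KT}. A transverse bounce depends smoothly on the initial condition. A tangent one does not: the speed at the wall behaves like the square root of the distance from the tangent initial conditions, and the return map inherits this singularity.

Near an isolated grazing periodic orbit the singularity is usually treated with Nordmark's discontinuity map \cite{N,FN}. The orbit is continued behind the wall, the effect of the impact is expanded as a correction, and the correction is composed with the smooth return map. Chillingworth \cite{C} explained the square root in terms of fold singularities. Ghosh and Simpson \cite{GS,SG} avoid it altogether, when they look for periodic orbits, by taking the impact velocity as the independent variable.

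Pnueli and Rom-Kedar \cite{PR18,PR} studied near-integrable impact systems, in which a whole torus of the unperturbed system is tangent to the wall. The main analytical result of \cite{PR}, Theorem 2 there, is a form of the return map near this torus with errors that are controlled, together with their derivatives, in both the perturbation and the distance from tangency. Its proof compares the impacting orbit with two auxiliary smooth orbits and a tangent one. It expands the flight times behind the wall, relates three different distances from tangency, and removes an unwanted term by an area argument.

Here we prove this theorem without any of these steps. We use one smooth map, which carries a point near the wall forward to the Poincar\'e section. Evaluated at two mirror points, it gives the beginning and the end of every near tangent segment. The one fact needed about tangency is that a certain first integral has zero derivative in the normal velocity. The coefficients of the return map are not computed perturbatively; they are read off from the integrable system.

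Several ingredients are borrowed. The points by which we label segments form the star section of \cite{PR}. Time reversal is applied in \cite{PR} to the singularity curve (see also \cite{L}); we apply it to all segments. The impact velocity plays the same role as in \cite{GS}, and the square root is extracted as in the one-dimensional Morse lemma. Our contribution is the short argument obtained by combining them, and the sharper error term. No result of these papers is assumed.

Section \ref{sec:setup} contains the setting and the statements. The singularity curve is constructed in section \ref{sec:curve} and the return map in section \ref{sec:map}, which completes the proof of the main theorem. Section \ref{sec:stable} applies it to the tangency band, and section \ref{sec:disc} is a brief discussion. The appendix explains two corrections to the statement in \cite{PR}.

\section{Set up and main results}\label{sec:setup}

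\subsection{Setup}

\begin{defn}
\emph{The wall system} is the flow of
\[
H=\frac{p_1^2}{2}+V_1(q_1)+H_2(q_2,p_2)+\epsilon V_c(q_1,q_2),\qquad H_2=\frac{p_2^2}{2}+V_2(q_2),
\]
in the half plane $q_1\ge w$, where $w<0$, with the reflection $p_1\mapsto-p_1$ at $q_1=w$. The potentials $V_1,V_2,V_c$ are $C^{r+1}$ with $r>6$. For $i=1,2$ we have $V_i(0)=0$, $qV_i'(q)>0$ for $q\neq0$, and $V_i\to\infty$ as $|q|\to\infty$. \emph{The smooth flow} is the flow of $H$ with the wall removed.
\end{defn}

Fix an energy $E>V_1(w)$. Let $(\theta,I)\in\T\times\mathbb{R}_+$, $\T=\mathbb{R}/2\pi\mathbb{Z}$, be the action-angle coordinates of $H_2$, with $\theta=0$ on $\{p_2=0,\ q_2>0\}$. Then $p_2\mapsto-p_2$ acts as $\theta\mapsto-\theta$. The smooth flow, these coordinates, the frequency $\omega(I)=H_2'(I)>0$ and the period $T_1(E_1)$ of the first oscillator at energy $E_1$ are all $C^r$. In particular $H_2(I)$ is $C^{r+1}$. The action evolves by
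\begin{equation}\label{eq:Idot}
\dot I=\epsilon\{I,V_c\},\qquad \{I,V_c\}=-p_2\,\partial_{q_2}V_c/\omega(I)\in C^r .
\end{equation}

At $\epsilon=0$ the tangent orbits fill the torus $I=I_0:=H_2^{-1}(E-V_1(w))$. Put $\omega_0=\omega(I_0)$, $T=T_1(V_1(w))$ and
\[
\Omega=\omega_0T,\qquad
\tau=\frac{d}{dI}\Big[\omega(I)\,T_1(E-H_2(I))\Big]_{I=I_0},\qquad
\alpha=\frac{(2\omega_0)^{3/2}}{|V_1'(w)|}.
\]

We use Taylor's formula in the following form: if $F$ is $C^n$ and $F,\partial_yF,\dots,\partial_y^{j-1}F$ vanish on $y=0$, then $F/y^j$ extends to a $C^{n-j}$ function of all the variables.

\subsubsection*{The return map}

Let $\F$ be the first return map of the wall system to
\[
\Sigma_E=\{H=E,\ p_1=0,\ \dot p_1<0\},
\]
written in the coordinates $(\theta,I)$. As in \cite{PR}, initial conditions are taken with $q_1\ge\eta$ for a fixed small $\eta>0$, where the section is uniformly transverse. The unperturbed map is $(\theta,I)\mapsto(\theta+\Theta(I),I)$ with
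\begin{equation}\label{eq:Theta}
\Theta(I)=\omega(I)\big(T_1(E-H_2(I))-\Delta t\big),
\end{equation}
where $\Delta t$ is the time that the unperturbed smooth orbit spends in $q_1<w$ during one period. We set
\[
G_s(K)=\Theta(I_0+K)-\Omega ,
\]
and write $z_{tan}(t,\theta)$ for the unperturbed tangent orbit that starts at $(\theta,I_0)\in\Sigma_E$.

\subsection{Main results}

\begin{defn}
\emph{The singularity curve} $\sigma^\epsilon$ consists of the points of $\Sigma_E$ whose orbits are tangent to the wall before they return. \emph{The singularity set} is the union of its forward and backward iterates.
\end{defn}

The first result is Theorem 1 of \cite{PR}. It supplies the coordinates for the main theorem.

\begin{mainthm}\label{thm:curve}
There is a $C^r$ function $h(\theta,\epsilon)$ such that, for small $\epsilon$, the curves $\sigma^\epsilon$ and $\F\sigma^\epsilon$ are the graphs of
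\[
\Itan(\theta)=I_0+\epsilon h(\theta,\epsilon)\qquad\text{and}\qquad \Ibar(\theta)=\Itan(-\theta).
\]
Points below $\sigma^\epsilon$ impact before they return, and points above it do not reach the wall.
\end{mainthm}

Define the $C^r$ function $f(\phi,\epsilon)=h(-\phi,\epsilon)-h(\phi,\epsilon)$. It is odd in $\phi$, and $\epsilon f=\Ibar-\Itan$. The main theorem is the following.

\begin{mainthm}\label{thm:main}
There is $K_0>0$ such that, for all small $\epsilon$, in the $C^r$ symplectic coordinates $\phi=\theta$, $K=I-\Itan(\theta)$, the return map on $|K|\le K_0$ is symplectic and has the form
\begin{equation}\label{eq:main}
\begin{cases}
\bar K=K+\epsilon f(\bar\phi,\epsilon)+\epsilon K\,g_1,\\
\bar\phi=\phi+\Omega+G_s(K)+\epsilon\,g_2 .
\end{cases}
\end{equation}
\begin{enumerate}
\item[(a)] For $K\ge0$, $g_1$ and $g_2$ are $C^{r-1}$ functions of $(\phi,K,\epsilon)$. For $K\le0$ they are $C^{r-2}$ functions of $(\phi,\sqrt{-K},\epsilon)$.
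\item[(b)] There are $b_1\in C^{r-2}$, with $K^2b_1\in C^r$, and $b_2\in C^{r-1}$ such that
\[
G_s(K)=\begin{cases}
\tau K+K^2b_1(K), & K\ge0,\\
-\alpha\sqrt{-K}+\tau K+(-K)^{3/2}b_2(K)+K^2b_1(K), & K\le0.
\end{cases}
\]
\item[(c)] Let $\bar\theta$ be the angle of $\F(\theta,\Itan(\theta))$. Then $\Ibar(\bar\theta)-\Itan(\theta)=\epsilon M(\theta,\epsilon)$, where $M$ is $C^r$ and
\begin{gather}
M(\theta,0)=\int_0^T\{I,V_c\}(z_{tan}(t,\theta))\,dt,\label{eq:M}\\
f(\theta+\Omega,0)=M(\theta,0)+h(\theta,0)-h(\theta+\Omega,0),\label{eq:f}\\
h(\theta,0)=-\frac{V_c(z_{tan}(T/2,\theta))}{\omega_0}-\int_0^{T/2}\{I,V_c\}(z_{tan}(t,\theta))\,dt.\label{eq:h}
\end{gather}
\end{enumerate}
\end{mainthm}

In \cite{PR} the two remainders in \eqref{eq:main} are $\mathcal O_{C^{r-2}}(\epsilon G_s(K))$ and $\mathcal O_{C^{r-2}}(\epsilon,\epsilon G_s(K),K^2)$. On the impacting side, smoothness there refers to $\sqrt{-K}$ \cite[section 4.1]{PR}, as it does here. Our remainders are of this form. Indeed, by (b), $K/G_s(K)$ is a $C^{r-2}$ function of $\sqrt{-K}$ for $K\le0$, and of $K$ for $K\ge0$ when $\tau\ne0$. For $K<0$ our first remainder is smaller than the original one by a factor $\sqrt{-K}$.

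Two details of the statement in \cite{PR} need correction. When $\tau=0$, the first remainder for $K\geq0$ must be read as $\mathcal O(\epsilon K)$. Also, the last two terms of \eqref{eq:f} are missing there. In both cases our version agrees with the formulas derived in section 4 of \cite{PR}, and the appendix shows that the literal statement fails.

The tangency band is the smallest closed band that contains the singularity set. Theorem \ref{thm:main} gives the following bounds on it.

\begin{mainthm}\label{thm:band}
Let $\tau\neq0$. There is $C$ such that, for small $\epsilon>0$, the singularity set lies between two invariant circles contained in
\[
-C\epsilon^{2/3}\le K\le C\epsilon^{1/2}.
\]
Suppose also that $|\Omega/2\pi-j/n|\ge c\,n^{-1-\nu}$ for all integers $j$ and $n\ge1$, where $c>0$ and $\nu<r-\frac{11}{2}$. Then the circles can be taken in $|K|\le C\epsilon$.
\end{mainthm}

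These are the orders announced in Theorem 3 of \cite{PR}, whose proof constructs invariant circles for exponents strictly below $\frac23$, $\frac12$ and $1$. That theorem is stated with no relation between $\nu$ and $r$, and we do not prove it in that generality. Our condition holds for almost every $\Omega$, and it admits every Diophantine $\Omega$ if the potentials are $C^\infty$.

\section{The singularity curve}\label{sec:curve}

Throughout, $x$, $v$ and $\epsilon$ are small and $\psi\in\T$.

\subsection{From the wall to the section}

Let $P(x,v,\psi,\epsilon)$ be the point of $\{H=E\}$ with
\[
q_1=w+x,\qquad p_1=v,\qquad \theta=\psi,
\]
and $I$ near $I_0$. Since $\partial_IH>0$ there, $P$ is $C^r$, and $(x,v,\psi)$ are coordinates on the energy surface. The points of tangency with the wall form the circle $x=v=0$. The unperturbed value of $I-I_0$ at $P$ is
\begin{equation}\label{eq:k0}
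k_0(x,v)=H_2^{-1}\Big(E-V_1(w+x)-\frac{v^2}{2}\Big)-I_0 .
\end{equation}

\begin{lem}\label{lem:arc}
The smooth orbit of $P(x,v,\psi,\epsilon)$ meets $\Sigma_E$ at a time close to $T/2$, at a point $(\theta^+,I^+)$. This time and this point are $C^r$ functions of $(x,v,\psi,\epsilon)$, and
\[
I^+=I_0+k_0(x,v)+\epsilon\,m(x,v,\psi,\epsilon),\qquad m\in C^r .
\]
At $x=v=\epsilon=0$ we have $\theta^+=\psi+\Omega/2$. If $v\ge0$, then $p_1>0$ in the interior of the arc from $P$ to $\Sigma_E$.
\end{lem}

\begin{proof}
At $x=v=\epsilon=0$ the arc is half of a tangent orbit and takes time $T/2$. It has $p_1>0$ in its interior, $\dot p_1>0$ at its start and $\dot p_1<0$ at its end. The implicit function theorem gives a $C^r$ arrival time for nearby arcs. The signs of $\dot p_1$ near the ends, and of $p_1$ away from them, persist; this gives the last assertion.

The action at $P$ equals $H_2^{-1}\big(E-V_1(w+x)-v^2/2-\epsilon V_c(P)\big)$. As $H_2^{-1}$ is $C^{r+1}$, this differs from $I_0+k_0$ by $\epsilon$ times a $C^r$ function. By \eqref{eq:Idot}, the change of action along the arc is also $\epsilon$ times a $C^r$ function.
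\end{proof}

\subsection{Time reversal}

When $x,v,\epsilon$ are held fixed we display only the argument $\psi$.

\begin{lem}\label{lem:rev}
Let $x,v\ge0$ and $xv=0$. Then
\begin{equation}\label{eq:rev}
\F\big(-\theta^+(-\psi),\,I^+(-\psi)\big)=\big(\theta^+(\psi),\,I^+(\psi)\big).
\end{equation}
The segment between these points misses the wall if $x>0$, impacts if $v>0$, and is tangent at $P(0,0,\psi,\epsilon)$ if $x=v=0$.
\end{lem}

\begin{proof}
The map $(q,p)\mapsto(q,-p)$ reverses the smooth flow and preserves $\Sigma_E$. It changes the signs of $p_1$ and $\theta$ and fixes $q_1$ and $I$. It therefore turns the arc that starts at $P(x,v,-\psi,\epsilon)$ into an arc from $(-\theta^+(-\psi),I^+(-\psi))$ to $P(x,-v,\psi,\epsilon)$. The latter point equals $P(x,v,\psi,\epsilon)$ if $v=0$, and is reflected to it if $x=0$. So the orbit continues along the arc of Lemma \ref{lem:arc} to $(\theta^+(\psi),I^+(\psi))$.

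Inside the first arc $p_1<0$, inside the second $p_1>0$, and $\dot p_1>0$ at the junction. Hence the orbit does not meet $\Sigma_E$ in between, and $q_1$ attains its minimum $w+x$ only at the junction.
\end{proof}

Take $x=v=0$. By Lemma \ref{lem:rev}, $\F\sigma^\epsilon$ is the curve $\psi\mapsto(\theta^+,I^+)$, and $\sigma^\epsilon$ is its mirror image under $\theta\mapsto-\theta$. The map $\psi\mapsto\theta^+$ is a rotation at $\epsilon=0$, so it has a $C^r$ inverse for small $\epsilon$. Since $I^+=I_0+\epsilon m$ on this curve, both curves are graphs of the form stated in Theorem \ref{thm:curve}. This defines $h$, $f$ and the coordinates $(\phi,K)$.

\subsection{The distance from the singularity curve}

For all small $x,v$, consider the height of the arrival point above $\F\sigma^\epsilon$:
\[
k:=I^+-\Ibar(\theta^+)=k_0(x,v)+\epsilon\kappa,\qquad \kappa=m-h(-\theta^+,\epsilon)\in C^r .
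\]
Since $\Itan(-\theta)=\Ibar(\theta)$, in the coordinates $(\phi,K)$ equation \eqref{eq:rev} reads
\begin{equation}\label{eq:param}
\begin{aligned}
\phi&=-\theta^+(-\psi), &\qquad K&=k(-\psi),\\
\bar\phi&=\theta^+(\psi), & \bar K&=k(\psi)+\epsilon f(\bar\phi,\epsilon).
\end{aligned}
\end{equation}
We use these formulas on two branches: the \emph{non-impacting branch} $v=0$, with parameter $y=x$, and the \emph{impacting branch} $x=0$, with parameter $y=v$. They make sense for $y$ of either sign, and they describe the return map for $y\ge0$.

\begin{lem}\label{lem:factor}
There are $C^{r-1}$ functions $\kappa_+,a_+$ and $C^{r-2}$ functions $\kappa_-,a_-$ of $(y,\psi,\epsilon)$, with $a_\pm>0$, such that
\[
\kappa=x\kappa_+,\quad K=x\,a_+\quad\text{on }v=0;\qquad
\kappa=v^2\kappa_-,\quad K=-v^2a_-\quad\text{on }x=0 .
\]
\end{lem}

\begin{proof}
The function $k$ depends only on the arrival point of the orbit, so it is constant along the smooth flow. On the circle $x=v=0$ we have $k=0$, hence $\partial_\psi k=0$, and also $\dot x=v=0$. On this circle, therefore,
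\[
0=\dot k=\dot p_1\,\partial_vk,\qquad \dot p_1=|V_1'(w)|+\mathcal O(\epsilon)>0 .
\]
Thus $k=\partial_vk=0$ there. The same holds for $k_0$, and hence for $\kappa$ (at $\epsilon=0$, by continuity). Taylor's formula gives the factorizations. By \eqref{eq:k0}, at $y=\epsilon=0$ we have $a_+=|V_1'(w)|/\omega_0$ and $a_-=1/(2\omega_0)$, and both are positive.
\end{proof}

Set $s=K$ on the non-impacting branch and $s=v\sqrt{a_-}$ on the impacting branch. In both cases $s$ has the sign of $y$. On the impacting branch $s=\sqrt{-K}$ for $v\ge0$.

\begin{lem}\label{lem:coord}
On each branch, $(\psi,y,\epsilon)\mapsto(\phi,s,\epsilon)$ is a diffeomorphism between neighborhoods of the circles $y=\epsilon=0$ and $s=\epsilon=0$. It is $C^r$ on the non-impacting branch and $C^{r-1}$ on the impacting branch.
\end{lem}

\begin{proof}
The only smoothness to be checked is that of $s=v\sqrt{a_-}$, which a priori is $C^{r-2}$. Differentiating $s^2=-K$ gives
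\[
ds=-\frac{1}{2\sqrt{a_-}}\cdot\frac{dK}{v}\qquad(v\ne0).
\]
All first derivatives of $K$ on this branch are $C^{r-1}$ and vanish at $v=0$, so the right side extends to a $C^{r-2}$ form. Hence $s$ is $C^{r-1}$.

On the circle $y=\epsilon=0$ we have $\phi=\psi-\Omega/2$, $\partial_\psi s=\partial_\epsilon s=0$ and $\partial_ys>0$. So the map is injective on this compact circle and is a local diffeomorphism along it. It is therefore a diffeomorphism near the circle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}

It remains to see which points impact. By Lemma \ref{lem:coord} there is $K_0>0$, independent of $\epsilon$, with the following property. Every point with $0\le K\le K_0$ is given by \eqref{eq:param} with $v=0$ and $x\ge0$, and every point with $-K_0\le K\le0$ is given by \eqref{eq:param} with $x=0$ and $v\ge0$. Lemma \ref{lem:rev} then proves the claim for $|K|\le K_0$.

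The other initial conditions lie in a compact set on which each unperturbed orbit either hits the wall transversally or returns without touching it. Both properties persist for small $\epsilon$. \qed

\section{The near tangent return map}\label{sec:map}

\subsection{The unperturbed rotation}

\begin{lem}\label{lem:G}
The function $G_s$ has the form stated in Theorem \ref{thm:main}(b).
\end{lem}

\begin{proof}
The function $\omega(I_0+K)T_1(E-H_2(I_0+K))-\Omega$ is $C^r$, vanishes at $K=0$ and has slope $\tau$ there. So it equals $\tau K+K^2b_1(K)$. By \eqref{eq:Theta}, it remains to find $\omega\,\Delta t$ for $K<0$.

The unperturbed orbit reaches the wall with a speed $v$ given by
\[
v^2=2\big(H_2(I_0)-H_2(I_0+K)\big)=-2K\int_0^1\omega(I_0+tK)\,dt .
\]
Behind the wall $p_1$ increases from $-v$ to $v$ at the rate $|V_1'(q_1)|$. Let $Q$ be the local inverse of $V_1$ near $w$. The substitution $p_1=vt$ gives
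\[
\Delta t=v\int_{-1}^1\frac{dt}{\big|V_1'\big(Q(V_1(w)+v^2(1-t^2)/2)\big)\big|}.
\]
The integral is a $C^r$ function of $v^2$, hence of $K$, and it equals $2/|V_1'(w)|$ at $K=0$. So $\omega\,\Delta t$ is $\sqrt{-K}$ times a $C^r$ function of $K$ whose value at $0$ is $2\omega_0\sqrt{2\omega_0}/|V_1'(w)|=\alpha$. Write this function as $\alpha+Kb_2(K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We have seen that \eqref{eq:param} describes the return map on all of $|K|\le K_0$. By Lemma \ref{lem:coord}, on each branch we may use $(\phi,s,\epsilon)$ as independent variables. Here $s=K$ for $K\ge0$ and $s=\sqrt{-K}$ for $K\le0$.

\paragraph{The action.} By \eqref{eq:param} and Lemma \ref{lem:factor},
\[
\bar K-K-\epsilon f(\bar\phi,\epsilon)=\epsilon\big(\kappa(\psi)-\kappa(-\psi)\big)=\epsilon Kg_1,
\qquad g_1=\pm\frac{\kappa_\pm(\psi)-\kappa_\pm(-\psi)}{a_\pm}.
\]
This function is $C^{r-1}$ on the non-impacting branch and $C^{r-2}$ on the impacting branch.

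\paragraph{The angle.} The increment $\bar\phi-\phi=\theta^+(\psi)+\theta^+(-\psi)$ is a function $D(\phi,s,\epsilon)$, which is $C^r$ on the non-impacting branch and $C^{r-1}$ on the impacting branch. At $\epsilon=0$ it is the unperturbed rotation $\Omega+G_s(K)$. Hence
\[
\bar\phi-\phi=\Omega+G_s(K)+\epsilon g_2,\qquad g_2=\int_0^1\partial_\epsilon D(\phi,s,t\epsilon)\,dt,
\]
and $g_2$ has one derivative fewer than $D$. This proves \eqref{eq:main} and (a). Part (b) is Lemma \ref{lem:G}.

\paragraph{The symplectic form.} On $\Sigma_E$ and on the wall, the symplectic form restricts to $dI\wedge d\theta$. It is preserved by the flow between transverse sections of an energy surface, and by the reflection. Also $dK\wedge d\phi=dI\wedge d\theta$. So the change of coordinates is symplectic, and so is the map on each side of $K=0$. The map is continuous across $K=0$, since the two branches agree at $x=v=0$.

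\paragraph{The forcing.} By \eqref{eq:Idot}, $M(\theta,\epsilon)$ is the integral of $\{I,V_c\}$ along the perturbed tangent segment. It is $C^r$, and at $\epsilon=0$ it is given by \eqref{eq:M}. By definition we also have $M(\theta,\epsilon)=h(-\bar\theta,\epsilon)-h(\theta,\epsilon)$. Since $\bar\theta=\theta+\Omega$ at $\epsilon=0$, this gives \eqref{eq:f}. Finally, the action at the point of tangency is $I_0-\epsilon V_c/\omega_0+\mathcal O(\epsilon^2)$. Subtracting its change along the first half of the segment gives \eqref{eq:h}. \qed

\section{Stable dynamics near tangency}\label{sec:stable}

We use Moser's small twist theorem \cite{Mo} in the $C^4$ version that follows from Herman's work \cite{H}; see \cite{O} for this formulation. A dividing circle is a Jordan curve that is not contractible in the cylinder.

\begin{thm}\label{thm:twist}
Let $A:[1,2]\to\mathbb{R}$ be smooth with $A'\neq0$ everywhere. There is $\mu>0$, independent of $\Omega\in\mathbb{R}$ and $\delta\in(0,1)$, with the following property. Suppose that the embedding
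\[
\bar\phi=\phi+\Omega+\delta\big(A(y)+R_1(\phi,y)\big),\qquad \bar y=y+\delta R_2(\phi,y)
\]
of $\T\times[1,2]$ satisfies $\|R_1\|_{C^4}+\|R_2\|_{C^4}<\mu$, and that every dividing circle meets its image. Then it has an invariant dividing circle.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:band}]
The map \eqref{eq:main} is an area preserving homeomorphism onto its image. It sends $K=0$ to the graph of $\epsilon f$, which has zero mean because $f$ is odd. So the net flux through every dividing circle is zero, and each such circle meets its image.

For general $\Omega$ put $u=0$. In the Diophantine case let $u$ solve
\[
u(\phi)-u(\phi-\Omega)=f(\phi,0).
\]
The Fourier coefficients satisfy $|u_n|\le C|n|^\nu|f_n|$. Since $\sum n^{2r}|f_n|^2<\infty$ and $r-5-\nu>\frac12$, the Cauchy--Schwarz inequality gives $u\in C^5$.

On the two sides of the singularity curve set
\[
K=\pm\lambda y+\epsilon u(\phi),\qquad 1\le y\le2 .
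\]
On the upper side take $\delta=\lambda$ and $A(y)=\tau y$. On the lower side take $\delta=\sqrt\lambda$ and $A(y)=-\alpha\sqrt y$. Let $L$ be a large constant, and choose $\lambda$ by
\[
\lambda\delta=L\epsilon\quad\text{(general case)},\qquad \lambda=L\epsilon\quad\text{(Diophantine case)}.
\]
In both cases $\epsilon/\lambda\le1/L$, so the two annuli lie on opposite sides of $K=0$. Moreover $\lambda\le\delta$, and $\delta\to0$ as $\epsilon\to0$.

The estimates below are in the $C^4$ norm in $(\phi,y)$, with constants independent of $L$ and $\epsilon$. On the two sides $s=\delta(y+\epsilon u/\lambda)$ and $s=\delta\sqrt{y-\epsilon u/\lambda}$ respectively. Theorem \ref{thm:main} therefore gives $g_1,g_2=\mathcal O(1)$ and
\begin{align*}
\bar\phi&=\phi+\Omega+\delta\big(A(y)+\mathcal O(1/L+\delta)\big),\\
\bar y&=y\pm\frac{\epsilon}{\lambda}\Big[f(\bar\phi,\epsilon)-u(\bar\phi)+u(\phi)+Kg_1\Big].
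\end{align*}
In the general case the bracket is $\mathcal O(1)$ and $\epsilon/\lambda=\delta/L$. In the Diophantine case $\epsilon/\lambda=1/L$, and the bracket equals
\[
u(\phi)-u(\bar\phi-\Omega)+\mathcal O(\epsilon+\lambda)=\mathcal O(\delta).
\]
In both cases $\bar y=y+\delta\,\mathcal O(1/L)$.

Fix $L$ large and then take $\epsilon$ small. Theorem \ref{thm:twist} gives an invariant circle on each side, on which $|K|$ is comparable to $\lambda$. In the general case $\lambda=(L\epsilon)^{1/2}$ above and $\lambda=(L\epsilon)^{2/3}$ below; in the Diophantine case $\lambda=L\epsilon$. The closed annulus between the two circles is mapped onto itself and contains $\sigma^\epsilon$, so it contains the singularity set.
\end{proof}

\section{Discussion}\label{sec:disc}

Each feature of the return map \eqref{eq:main} has a single source in this proof. The square root appears because the distance $K$ is quadratic in the impact speed. The factor $\epsilon$ in the change of action comes from \eqref{eq:Idot}. The absence of a term $\epsilon\sqrt{-K}$ in $\bar K$ comes from the fact that the incoming and outgoing distances are two values of the same function $k$. Area preservation is not used to derive the form of the map, and the proofs of Theorems \ref{thm:curve} and \ref{thm:main} need only $r\ge3$.

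We have not addressed the dynamics inside the tangency band. The questions on connecting orbits and long transients raised by the simulations in \cite{PR} are not settled here.

\appendix
\section{Two corrections to the original statement}

\paragraph{The forcing.} Theorem 2 of \cite{PR} equates $\Ibar(\bar\phi)-\Itan(\bar\phi)$ with $\epsilon M(\theta,0)$ up to second order. The quantity with this expansion is $\Ibar(\bar\theta)-\Itan(\theta)$, as in Proposition 4.1 there and Theorem \ref{thm:main}(c) here. The two differ at first order in general.

Take $V_c=q_2$. Then $H_2+\epsilon q_2$ is conserved and $\sigma^\epsilon$ is one of its level curves, so $f\equiv0$. On the other hand,
\[
M(\theta,0)=\frac{q_2(\theta,I_0)-q_2(\theta+\Omega,I_0)}{\omega_0},
\]
which is positive at $\theta=0$ whenever $\Omega\notin2\pi\mathbb{Z}$.

\paragraph{Vanishing twist.} If $\tau=0$, a remainder $\mathcal O(\epsilon G_s(K))$ would be $\mathcal O(\epsilon K^2)$ for $K\ge0$. Take $V_i=q_i^2/2$ and $V_c=q_1q_2$, so that $G_s=0$ for $K\ge0$. By \eqref{eq:Idot}, a non-impacting return changes the action by
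\[
2\pi\epsilon\sqrt{I(E-I)}\,\sin\theta+\mathcal O(\epsilon^2).
\]
Hence, at $\epsilon=0$ and $I=I_0+K$,
\[
Kg_1=2\pi\Big(\sqrt{I(E-I)}-\sqrt{I_0(E-I_0)}\Big)\sin\phi .
\]
This is of exact order $K$ unless $I_0=E/2$. So the bound $\mathcal O(\epsilon K)$ in \eqref{eq:main} cannot be improved in general.

\end{document}
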